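\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\sco}{\operatorname{stressedCorank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Stressed Corank in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
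\maketitle

\begin{abstract}
Let $G$ be a $3$-connected graph with $n$ vertices. The frameworks of $G$ in the plane that are in general position and have an equilibrium stress matrix of rank $n-3$ form an irreducible set. Connelly, Gortler and Theran called the number of independent stresses at a generic member of this set the stressed corank of $G$, and asked for a characterization of it. We give a combinatorial min--max formula for the stressed corank of every $3$-connected graph, and a deterministic polynomial time algorithm that computes it. As applications, we find the dimension of the cone of Minkowski summands of a generic $3$-polytope of any combinatorial type, and we derive the Jackson--Jord\'an theorem on global rigidity without an inductive construction.
\end{abstract}

\section{Introduction}

Let $G$ be a graph with vertex set $V$, $n$ vertices and $m$ edges. If a framework $(G,\p)$ in the plane has $s$ independent equilibrium stresses and $f$ independent non-trivial infinitesimal flexes, then Maxwell's count says that
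\begin{equation}\label{eq:maxwell}
s-f=m-2n+3 .
\end{equation}
For generic $\p$, the number $s$ is denoted by $\corank(G)$, and it can be read off from the graph. Write $i(X)$ for the number of edges of $G$ inside $X\subseteq V$. Call a family of vertex sets \defn{thin} if each member has at least two vertices and no two members share more than one. The Lov\'asz--Yemini form \cite{LY} of Laman's theorem \cite{Laman} is
\begin{equation}\label{eq:LY}
\corank(G)=\max_{\cX\text{ thin}}\ \sum_{X\in\cX}\bigl(i(X)-2|X|+3\bigr).
\end{equation}

Many frameworks of interest are built from a stress, and so need not be generic. Examples are rubber band embeddings with a pinned triangle \cite{Tutte,LLW}, Schlegel diagrams of polytopes, and the super stable frameworks that come from orthogonal representations \cite{LSS,Alfakih}. Connelly, Gortler and Theran \cite{CGT} found a common setting for these. They call a $d$-dimensional framework \defn{Gstressable} if it is in general position and has a stress matrix of rank $n-d-1$. They prove that Gstressable frameworks exist exactly when $G$ is $(d+1)$-connected, and that they then form an irreducible set. The number of independent stresses at a generic member of this set is $\sco(G)$. It also determines the dimension of the set.

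It is shown in \cite{CGT} that $\sco(G)=\corank(G)$ when $G$ is generically globally rigid, that $\sco(G)>\corank(G)$ otherwise, and that the difference can exceed one. That paper asks for a characterization of $\sco(G)$, and proposes $3$-connected planar graphs with a triangular face as a first case to try.

Earlier work on special positions does not settle this. The pure conditions of White and Whiteley \cite{WW}, and the geometric conditions of Karpenkov \cite{Karpenkov}, describe when a stress appears, but not how many others are forced to appear with it. The closest result we know is due to Servatius, Shai and Whiteley \cite{SSW}. Among pinned isostatic graphs, they characterize the Assur graphs by the existence of a special position with a single stress and a single flex, both nowhere zero.

\paragraph{Results and guide to reading}
We answer the question of \cite{CGT} for all graphs in dimension $d=2$. Given a family $\cX$ of vertex sets, let $G_\cX$ be the graph obtained from $G$ by making each member a clique. Let $c(K)$ be the number of components of a graph $K$, which is zero when $K$ has no vertices.

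\begin{theorem}\label{thm:main}
Let $G$ be $3$-connected and let $d=2$. Then
\[
\sco(G)=1+\max_{\cX\text{ thin}}\ \sum_{X\in\cX}\bigl(i(X)+c(G_\cX-X)-2|X|+2\bigr).
\]
\end{theorem}

So \eqref{eq:LY} changes in two ways. There is one extra stress to start with, and a set $X$ gains one more for each component beyond the first that its removal leaves.

For example, stack $k$ triangular prisms end to end. The resulting planar graph has corank $0$. Each of the $k-1$ inner triangles contributes $1$ to the sum, so the stressed corank is at least $k$. A set can contribute without spanning any edges. Take a set $X$ of three vertices and $t\ge4$ disjoint triangles, each joined to $X$ by a perfect matching. This graph also has corank $0$, and its stressed corank is at least $t-3$.

The maximum can be computed efficiently.

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial time algorithm that computes the stressed corank in the plane of a $3$-connected graph.
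\end{theorem}

For planar graphs these results have a meaning in convex geometry. The \defn{deformation cone} of a polytope consists of the Minkowski summands of its dilates, up to translation. The polytope is \defn{indecomposable} when this cone is a ray. Smilansky \cite{Smilansky} showed that a $3$-polytope with more vertices than facets is decomposable, and that decomposability of $3$-polytopes can depend on the realization. Many sufficient conditions for indecomposability are known; see \cite{Shephard,PY,PP}. For generic realizations we get an exact answer.

\begin{theorem}\label{thm:poly}
Let $G$ be the graph of a $3$-polytope with $n$ vertices and $\varphi$ facets. Over all convex realizations, the smallest dimension of the deformation cone is $n-\varphi+\sco(G)$, and it is attained on a dense open set of realizations. There is an indecomposable realization if and only if $G$ is redundantly rigid in the plane.
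\end{theorem}

Section \ref{sec:background} collects background, and Section \ref{sec:blocks} proves that every thin family gives a lower bound. The main work is in Section \ref{sec:circuits}. There we show that each minimal stressed subframework of a generic Gstressable framework meets the rest of the graph only along rigid pieces. The proof compares two dimension counts. The first uses the whole freedom that Gstressable frameworks are known to have, and the second limits how much of that freedom the subframework can take up. What is left over lets us vary the outside edges as free rubber bands. Section \ref{sec:alg} gives the algorithm and Section \ref{sec:apps} the applications. We do not settle dimensions $d\ge3$. Section \ref{sec:higher} records a bound that holds there.

\section{Background}\label{sec:background}

Until Section \ref{sec:higher}, $d=2$ and $G$ is $3$-connected. Configurations are in \defn{general position}, meaning that no three points are collinear. We write $K(X)$ for the complete graph on $X$, and $N(D)$ for the set of vertices outside $D$ with a neighbor in $D$. For semi-algebraic sets and their dimensions, see \cite{BCR}.

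\subsection{Stresses and flexes}

Let $\omega$ be an assignment of weights to the edges of a graph $K$, and let $\Omega$ be the weighted Laplacian. Thus $(\Omega\q)_i=\sum_j\omega_{ij}(\q_i-\q_j)$ for any assignment $\q$ of vectors to the vertices, and
\begin{equation}\label{eq:pair}
\ip{\q}{\Omega\p}=\sum_{ij\in E(K)}\omega_{ij}\ip{\q_i-\q_j}{\p_i-\p_j}.
\end{equation}
We call $\Omega\p$ the \defn{load} exerted by $\omega$, and say that $K$ \defn{resolves} this load. The weights are \defn{in equilibrium} at $i$ if $(\Omega\p)_i=0$. If this holds at every vertex, then $\omega$ is a \defn{stress} of $(K,\p)$, and $\Omega$ is its \defn{stress matrix}. A stress matrix annihilates the three-dimensional space of affine functions of $\p$.

A \defn{flex} of $(K,\p)$ is a $\q$ with $\ip{\q_i-\q_j}{\p_i-\p_j}=0$ on every edge. We write $r(K)$ for the rank of this linear system. The flexes induced by Euclidean motions are \defn{trivial}, and they form a space of dimension $3$. By \eqref{eq:pair}, $K$ resolves a load exactly when the load is orthogonal to all flexes.

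An \defn{equilibrium load} on a set $X$, with $|X|\ge2$, is a load supported on $X$ and orthogonal to the trivial flexes. These loads form a space of dimension $2|X|-3$. Weights that are in equilibrium outside $X$ exert such a load. A \defn{fan} on $X$ is a path through all vertices of $X$ but one, together with all edges at the remaining vertex. In general position, a fan resolves each equilibrium load on $X$ in exactly one way.

We use the classical correspondence between flexes and parallel drawings. Let $\perp$ denote a quarter turn. Each flex has \defn{angular velocities} $\lambda_{ij}$ on the edges, defined by
\begin{equation}\label{eq:lambda}
\q_i-\q_j=\lambda_{ij}(\p_i-\p_j)^\perp .
\end{equation}
They are constant on each clique. If $K$ is connected and they are all equal, then $\q$ is trivial.

Suppose that $K=K_1\cup K_2$, where $K_1\cap K_2=K(X)$ and $|X|\ge2$. The flexes of $K$ that vanish on $X$ are the direct sum of those of $K_1$ and those of $K_2$. Hence
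\begin{equation}\label{eq:glue}
r(K)=r(K_1)+r(K_2)-(2|X|-3).
\end{equation}

\begin{lemma}\label{lem:schur}
Let $\Omega$ be a positive semidefinite (PSD) stress matrix of $(K,\p)$ with nullity $3$. Let $U$ be a set of at least three vertices and $T$ its complement. Then $\Omega_{TT}$ is positive definite. If the neighborhood of every component of $K-U$ is a clique, then $(K[U],\p)$ also has a PSD stress matrix with nullity $3$.
\end{lemma}

\begin{proof}
A null vector of $\Omega_{TT}$, extended by zero, is in the kernel of $\Omega$ because $\Omega$ is PSD. So it is an affine function that vanishes on $U$, and it must be zero. The Schur complement $\Omega_{UU}-\Omega_{UT}\Omega_{TT}^{-1}\Omega_{TU}$ is PSD, and its kernel consists of the affine functions on $U$. It differs from $\Omega_{UU}$ only at pairs of vertices that are neighbors of a common component of $K-U$.
\end{proof}

\subsection{Gstressable frameworks}

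Let $\cP(G)$ be the set of pairs $(\p,\Omega)$ in which $\p$ is in general position and $\Omega$ is a stress matrix of $(G,\p)$ with rank $n-3$. The following is our starting point.

\begin{theorem}[\cite{CGT}]\label{thm:cgt}
The set $\cP(G)$ is semi-algebraic and irreducible, of dimension $m+3$. The pairs with $\Omega$ PSD form a subset of the same dimension.
\end{theorem}

Theorems 3.2 and 4.2 of \cite{CGT} state this for the matrices alone, with dimension $m-3$. The configurations paired with one matrix form an orbit of the six-dimensional affine group. The PSD statement builds on \cite{LSS,Alfakih,ghave}.

Let $Y(G)$ be the Zariski closure of the set of Gstressable configurations. Call $\p\in Y(G)$ \defn{regular} if it is a non-singular point of $Y(G)$, it is in general position, and every graph on $V$ has its maximum rank over $Y(G)$ at $\p$. The regular points form a non-empty Zariski open subset of $Y(G)$. At a regular point, $G$ has $s=\sco(G)$ independent stresses. Let $f$ be the corresponding number of non-trivial flexes. The generic fiber of $\cP(G)\to Y(G)$ has dimension $s$, so by \eqref{eq:maxwell},
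\begin{equation}\label{eq:dimY}
\dim Y(G)=m+3-s=2n-f .
\end{equation}

The PSD pairs are Zariski dense in $\cP(G)$. So we can, and do, \emph{fix a regular $\p$ with a PSD stress matrix $\Omega$ of rank $n-3$}. Ranks, stresses and flexes are taken at $\p$ unless we say otherwise.

We also fix a small semi-algebraic neighborhood $M$ of $\p$ in $Y(G)$. It is a manifold of dimension $2n-f$ that consists of regular points. The stress spaces form a vector bundle over $M$, so after shrinking $M$, each of its points has a PSD stress matrix of rank $n-3$.

\begin{definition}
The \defn{closure} $H$ of $G$ is the graph on $V$ whose edges are the pairs $ij$ with $r(G+ij)=r(G)$.
\end{definition}

The graphs $G$ and $H$ have the same flexes, and $H$ does not depend on the choice of regular point. If two cliques of $H$ share two vertices, then each flex has the same angular velocity on both, and so is trivial on their union. The union is then a clique of $H$. Therefore \emph{the maximal cliques of $H$ form a thin family}.

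\section{Thin families and blocks}\label{sec:blocks}

Here we prove that the stressed corank is at least the maximum in Theorem \ref{thm:main}. For a thin family $\cY$, let $K_\cY$ be the union of the graphs $K(X)$ for $X\in\cY$, and let $V_\cY$ be its vertex set. Put
\[
\sigma(\cY)=\sum_{X\in\cY}(2|X|-3)-r(K_\cY),
\qquad
b(\cY)=1+\sum_{X\in\cY}\bigl(c(K_\cY-X)-1\bigr).
\]
Call a stress of $K_\cY$ \defn{internal} if it is a sum of stresses of the graphs $K(X)$. Then $\sigma(\cY)$ is the dimension of the space of stresses modulo internal ones.

\begin{definition}
A \defn{block} is a thin family $\cY$ with at least two members, such that $K_\cY$ is $3$-connected and $K_\cY-X$ is connected for every $X\in\cY$.
\end{definition}

Suppose that $K_\cY$ is $3$-connected and that $K_\cY-X$ is disconnected for a member $X$. Choose a component $D$ of $K_\cY-X$. To \defn{split} $\cY$ along $X$ is to replace it by two families. The family $\cY_1$ consists of $X$ and the members that meet $D$. The family $\cY_2$ consists of all members that do not meet $D$, including $X$.

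\begin{lemma}\label{lem:split}
Let $\cX$ be a thin family with at least two members such that $K_\cX$ is $3$-connected and contains $G$. Repeated splitting turns $\cX$ into exactly $b(\cX)$ blocks $\cY$, and $\sigma(\cX)$ is the sum of the numbers $\sigma(\cY)$. Each $K_\cY$ is an induced subgraph of $K_\cX$ and has a PSD stress matrix with nullity $3$.
\end{lemma}

\begin{proof}
Consider one splitting of a family $\cY$ along $X$. The graphs $K_{\cY_1}$ and $K_{\cY_2}$ are induced subgraphs that intersect in $K(X)$, and $|X|\ge3$. Both are $3$-connected, since a path that leaves one of them can be rerouted inside $X$. Both families have at least two members, and fewer than $\cY$. By \eqref{eq:glue}, $\sigma(\cY)=\sigma(\cY_1)+\sigma(\cY_2)$. The stress matrix passes to both parts by Lemma \ref{lem:schur}, starting from $\Omega$.

Let $X'\neq X$ be a member of $\cY_1$. Each component of $K_{\cY_2}-X$ has at least three neighbors in $X$, and at most one of them is in $X'$. As $X\setminus X'$ is a clique, we get $c(K_\cY-X')=c(K_{\cY_1}-X')$. The same holds with $\cY_1$ and $\cY_2$ exchanged. Also $c(K_\cY-X)=c(K_{\cY_1}-X)+c(K_{\cY_2}-X)$. Hence $b(\cY)=b(\cY_1)+b(\cY_2)$. Finally, $b=1$ for a block.
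\end{proof}

\begin{lemma}\label{lem:atleast}
If $\cY$ is a block and $K_\cY$ has a stress matrix with nullity $3$, then $\sigma(\cY)\ge1$.
\end{lemma}

\begin{proof}
Let $n'=|V_\cY|$, and suppose that $\sigma(\cY)=0$. Then every stress is internal, and $\sum_X(2|X|-3)\le 2n'-3$. A stress matrix of $K(X)$ has rank at most $|X|-3$ if $|X|\ge3$, and is zero if $|X|=2$. Therefore
\[
2n'-6\le\sum_{|X|\ge3}(2|X|-6).
\]
Since $n'\ge4$, some member has at least three vertices. There is at least one other member. So the right hand side is at most $\sum_X(2|X|-3)-4\le2n'-7$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lower}
For every thin family $\cX$ of subsets of $V$,
\[
s\ge1+\sum_{X\in\cX}\bigl(i(X)+c(G_\cX-X)-2|X|+2\bigr).
\]
Equality holds if $\cX$ is the family of maximal cliques of $H$ and each of its blocks has $\sigma=1$.
\end{proposition}

\begin{proof}
Add to $\cX$, as a new member, each edge of $G$ that lies in no member. The family stays thin and $G_\cX$ does not change. Each new term is zero, by $3$-connectivity. Now $G_\cX=K_\cX$ and $\sum_X i(X)=m$, so the right hand side is $m-\sum_X(2|X|-3)+b(\cX)$. On the other hand,
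\[
s=m-r(G)\ge m-r(K_\cX)=m-\sum_{X\in\cX}(2|X|-3)+\sigma(\cX),
\]
with equality when $K_\cX=H$. If $\cX=\{V\}$, then $\sigma(\cX)=b(\cX)=0$. Otherwise Lemmas \ref{lem:split} and \ref{lem:atleast} give $\sigma(\cX)\ge b(\cX)$, with equality when each block has $\sigma=1$.
\end{proof}

\section{Circuits of a generic Gstressable framework}\label{sec:circuits}

A \defn{circuit} is a minimal graph that has a non-zero stress at $\p$. A circuit is connected, and its stress is unique up to scale and non-zero on every edge. Since $\p$ is a special configuration, a circuit may have non-trivial flexes. The circuits are the same at all points of $M$. For $U\subseteq V$, we write $M|_U$ for the set of restrictions to $U$ of the configurations in $M$.

\subsection{Two dimension counts}

The first count is a lower bound. It is where \eqref{eq:dimY} enters.

\begin{lemma}\label{lem:count1}
Let $G\subseteq K\subseteq H$, let $U\subseteq V$ have at least three vertices, and let $T=V\setminus U$. Let $E_T$ be the set of edges of $K$ that meet $T$, and let $f_U=2|U|-3-r(K[U])$. Let $\cI$ be the set of pairs $(\p'|_U,\omega'|_{E_T})$, where $\p'\in M$ and $\omega'$ is a stress of $(K,\p')$ with $\Omega'_{TT}$ invertible. Then
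\[
\dim\cI\ge|E_T|+2|U|-f_U .
\]
\end{lemma}

\begin{proof}
The graph $K$ has rank $2n-3-f$ throughout $M$. So the pairs $(\p',\omega')$, with $\omega'$ a stress of $(K,\p')$, form a vector bundle over $M$ of total dimension
\[
(2n-f)+|E(K)|-(2n-3-f)=|E(K)|+3 .
\]
Invertibility of $\Omega'_{TT}$ defines an open subset, which is non-empty by Lemma \ref{lem:schur}.

The matrices $\Omega'_{TT}$ and $\Omega'_{TU}$ depend only on $\omega'|_{E_T}$. Equilibrium on $T$ gives $\p'|_T=-(\Omega'_{TT})^{-1}\Omega'_{TU}\,\p'|_U$. Thus a point of $\cI$ determines $\p'$, and it determines $\omega'$ up to a stress of $(K[U],\p')$. The fibers of the map onto $\cI$ therefore have dimension at most $|E(K[U])|-(2|U|-3-f_U)$. Subtracting gives the bound.
\end{proof}

The second count is an upper bound. It rests on the fact that multiplying a stress by the angular velocities of a flex can produce another stress. The differentiation step is standard; see \cite{Cruickshank} for a recent use.

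\begin{lemma}\label{lem:count2}
Let $C$ be a circuit with vertex set $U$, and let $f_C=2|U|-3-r(C)$. Then $\dim M|_U\le2|U|-f_C$.
\end{lemma}

\begin{proof}
Let $\nu$ be a non-zero stress of $C$, with stress matrix $S$. Suppose that a flex $\q$ of $C$ satisfies $S\q=0$. By \eqref{eq:lambda},
\[
\sum_j\nu_{ij}\lambda_{ij}(\p_i-\p_j)=0\qquad\text{(all $i\in U$)}.
\]
So $(\nu_{ij}\lambda_{ij})$ is a stress of $C$, and hence a multiple of $\nu$. Then $\lambda$ is constant, and $\q$ is trivial. It follows that the vectors $S\q$, for $\q$ a flex of $C$, form a space of dimension $f_C$.

Now let $\p(t)$ be a smooth curve in $M$ with $\p(0)=\p$. Since the rank of $C$ is constant on $M$, we can extend $S$ to a smooth family of stress matrices $S(t)$ of $(C,\p(t))$. Fix a flex $\q$ of $(C,\p)$ and differentiate $\ip{\q}{S(t)\p(t)}=0$ at $t=0$, to get
\[
\ip{\q}{\dot S\p}+\ip{S\q}{\dot\p}=0 .
\]
The first term vanishes by \eqref{eq:pair}. So $\dot\p|_U$ is orthogonal to a fixed space of dimension $f_C$. The same argument applies at every point of $M$. Hence the differential of $M\to M|_U$ has rank at most $2|U|-f_C$ everywhere.
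\end{proof}

\subsection{How a circuit is attached}

The two counts leave no slack. This is the key step of the paper.

\begin{proposition}\label{prop:attach}
Let $C\subseteq H$ be a circuit with vertex set $U$. Then
\begin{enumerate}
\item[(a)] every flex of $C$ is a flex of $H[U]$;
\item[(b)] the neighborhood in $H$ of every component of $H-U$ is a clique of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:count1} with $K=H$. Since $\cI\subseteq M|_U\times\RR^{E_T}$, Lemma \ref{lem:count2} gives
\[
|E_T|+2|U|-f_U\le\dim\cI\le|E_T|+\dim M|_U\le|E_T|+2|U|-f_C .
\]
As $C\subseteq H[U]$, we have $f_C\ge f_U$, so equality holds throughout. The equality $f_C=f_U$ is (a). The equality $\dim\cI=|E_T|+\dim M|_U$ shows that there is a $\p'_U\in M|_U$ for which the set
\[
\{w\in\RR^{E_T}:(\p'_U,w)\in\cI\}
\]
has non-empty interior.

For $w\in\RR^{E_T}$, let $L_w$ be the Laplacian on $V$ with weights $w$, and let $\Lambda_w$ be its Schur complement on $U$. Suppose that $(\p'_U,w)\in\cI$ comes from $(\p',\omega')$. By equilibrium on $T$, the load exerted by $w$ is supported on $U$ and equals $\Lambda_w\p'_U$ there. It is cancelled by the weights of $\omega'$ on $H[U]$. Therefore
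\begin{equation}\label{eq:rubber}
\ip{\q}{\Lambda_w\p'_U}=0\qquad\text{for every flex $\q$ of $(H[U],\p'_U)$.}
\end{equation}
For fixed $\q$, the left hand side is a rational function of $w$ that vanishes on an open set. So it vanishes wherever it is defined. This includes all positive $w$, because $H$ is connected.

Let $D$ be a component of $H-U$, and let $u,v\in N(D)$ be distinct. Choose a path from $u$ to $v$, of length $\ell\ge2$, with its interior in $D$. Put weight $1$ on this path and weight $\varepsilon>0$ on the rest of $E_T$. For $x\in\RR^U$, the number $x^t\Lambda_wx$ is the minimum of $\sum w_{ij}(x_i-x_j)^2$ over all extensions of $x$ to $V$. The path alone contributes at least $(x_u-x_v)^2/\ell$. An extension that is linear along the path has energy $(x_u-x_v)^2/\ell+O(\varepsilon)$. So as $\varepsilon\to0$, the matrix $\Lambda_w$ tends to the Laplacian of the single edge $uv$ with weight $1/\ell$.

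In the limit, \eqref{eq:rubber} says that $\ip{\q_u-\q_v}{\p'_u-\p'_v}=0$ for every flex of $(H[U],\p'_U)$. Thus adding $uv$ to $H[U]$ does not raise its rank at this point of $M|_U$. Ranks are constant on $M$, so the same is true at $\p$. Hence $uv$ is an edge of $H$.
\end{proof}

We apply this to circuits on minimal vertex sets.

\begin{lemma}\label{lem:minimal}
Let $J$ be a graph with vertex set $U$. Suppose that $J$ has a non-zero stress, but that $J-v$ has none, for every $v\in U$. Then the stress of $J$ is unique up to scale, and its support is a circuit with vertex set $U$.
\end{lemma}

\begin{proof}
Let $k$ be the dimension of the stress space. A stress is determined by its values on the edges at any one vertex $v$. These values satisfy the two equilibrium equations at $v$. By general position, $v$ has degree at least $3$ and the two equations are independent. So every degree is at least $k+2$, and
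\[
\tfrac12(k+2)|U|\le|E(J)|=r(J)+k\le2|U|-3+k .
\]
This says that $(k-2)|U|/2\le k-3$, which is false for $k\ge2$. So $k=1$. The support is then a circuit, and by hypothesis it meets every vertex.
\end{proof}

\subsection{Finishing the proof}

\begin{lemma}\label{lem:atmost}
Let $\cY$ be a block obtained by splitting the family of maximal cliques of $H$. Then $\sigma(\cY)=1$.
\end{lemma}

\begin{proof}
Recall that $K_\cY=H[V_\cY]$. For $U\subseteq V_\cY$, let $\cY_U$ be the thin family of those sets $X\cap U$, with $X\in\cY$, that have at least two vertices. By Lemmas \ref{lem:split} and \ref{lem:atleast}, $\sigma(\cY)\ge1$. Choose $U$ minimal with $\sigma(\cY_U)\ge1$. Then $U$ is not a clique of $H$, since otherwise $\cY_U=\{U\}$.

Let $J$ be the union of one fan on each member of $\cY_U$. Its stress space has dimension $\sigma(\cY_U)$. A non-zero stress of $J-v$ would be a stress of $K_{\cY_{U-v}}$ that is not internal, since fans have no stresses. The choice of $U$ rules this out. By Lemma \ref{lem:minimal}, $\sigma(\cY_U)=1$, and $U$ is the vertex set of a circuit in $H$.

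Let $D$ be a component of $K_\cY-U$, and let $N$ be its neighborhood in $K_\cY$. By Proposition \ref{prop:attach}(b), $N$ is a clique. So $N\ne U$, and $3$-connectivity gives $|N|\ge3$. Let $X\in\cY$ be the member that contains $N$. The graph $K_\cY-X$ is connected and contains a vertex of $U$, while no edge of it leaves $D\setminus X$. Hence $D\subseteq X$. All neighbors in $K_\cY$ of a vertex of $D$ now lie in $X$, so by thinness that vertex is in no other member of $\cY$.

We have shown that $\cY$ arises from $\cY_U$ by adding new vertices, each to a single member that already has at least three. Each new vertex raises $\sum_X(2|X|-3)$ by $2$, and it raises the rank by at least $2$. So $\sigma(\cY)\le\sigma(\cY_U)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:lower} gives one inequality. By Lemma \ref{lem:atmost}, the maximal cliques of $H$ attain it.
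\end{proof}

The case of a unique stress has a description in the style of Laman's theorem.

\begin{corollary}
A generic Gstressable framework of $G$ has only one stress, up to scale, if and only if $i(X)+c(G-X)\le2|X|-2$ for all $X\subseteq V$ with $|X|\ge2$.
\end{corollary}

\begin{proof}
For necessity, take $\cX=\{X\}$ in Theorem \ref{thm:main}. For sufficiency, note that $c(G_\cX-X)\le c(G-X)$, so no term in the formula is positive.
\end{proof}

\section{Computing the stressed corank}\label{sec:alg}

Call $W\subseteq V$ \defn{dependent} if $G[W]$ has a non-zero stress at $\p$. The set $V$ is dependent. Our plan is to find a minimal dependent set without knowing $\p$, and then to recurse on what lies outside it.

\subsection{A recursion}

Let $W$ be a minimal dependent set. By Lemma \ref{lem:minimal}, $G[W]$ has one stress up to scale, and its support is a circuit with vertex set $W$. In particular $|W|\ge4$.

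Let $A$ be a component of $G-W$, and let $N(A)$ be its neighborhood in $G$. This set has at least three vertices. By Proposition \ref{prop:attach} it is a clique of $H$, and $G[W]$ resolves every equilibrium load on it. Let $G_A$ be the graph made of the edges of $G$ that meet $A$ and a fan on $N(A)$.

\begin{lemma}\label{lem:rec}
Each $G_A$ is $3$-connected, and
\[
\sco(G)=1+\sum_A\sco(G_A),
\]
where the sum is over the components of $G-W$.
\end{lemma}

\begin{proof}
Write $N=N(A)$, and delete two vertices from $G_A$. If both are in $N$, then the rest is connected through $A$. Otherwise what remains of the fan is connected, and each remaining vertex of $A$ has a path to it, since $G$ is $3$-connected.

Weights on the edges that meet $A$, in equilibrium on $A$, extend uniquely to a stress of $G_A$. A choice of such weights for every $A$ also extends to a stress of $G$, uniquely up to the stress of $G[W]$. So $s$ is one more than the total number of independent stresses of the frameworks $(G_A,\p)$. It remains to show that the rank of $G_A$ at $\p$ is its maximum rank over $Y(G_A)$.

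Let $\psi$ be the rational map that takes positions for $N$, and weights on the edges that meet $A$, to the configuration on $N\cup A$ that is in equilibrium on $A$. By Lemma \ref{lem:schur}, every point of $M|_{N\cup A}$ is a value of $\psi$. Apply Lemma \ref{lem:count1} with $K=G\cup K(N)$ and $U=N$. Here $f_U=0$, so $\cI$ has non-empty interior, and $\psi$ maps a non-empty open set into $M|_{N\cup A}$. Thus $M|_{N\cup A}$ and the image of $\psi$ have the same Zariski closure.

The closure of $G_A$ also contains $K(N)$, because of the fan. So the same argument applies with $G_A$ in place of $G$, and shows that the Zariski closure of the image of $\psi$ is $Y(G_A)$. Hence $M|_{N\cup A}$ is Zariski dense in $Y(G_A)$. The rank of $G_A$ is constant on this set, so it is the maximum.
\end{proof}

\subsection{Finding a minimal dependent set}

\begin{definition}
A set $W\subsetneq V$ is \defn{overbraced} if there is a $U\subseteq W$ with $|U|\ge2$ such that $i(U)+c_W(U)\ge2|U|-2$. Here $c_W(U)$ is the number of components of $G-U$ that are contained in $W$.
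\end{definition}

A proper subset of $V$ that contains an overbraced set is itself overbraced.

\begin{lemma}\label{lem:test}
An overbraced set is dependent. We can test in polynomial time whether a set is overbraced.
\end{lemma}

\begin{proof}
For each edge inside $U$, take the unit weight on that edge. For each component of $G-U$ inside $W$, take the restriction of the stress $\Omega$ to the edges that meet it. This is non-zero by Lemma \ref{lem:schur}. We have at least $2|U|-2$ non-zero weight vectors on $G[W]$ with disjoint supports, each in equilibrium outside $U$. Their loads lie in a space of dimension $2|U|-3$, so some non-trivial combination of them is a stress.

For the test, identify $V\setminus W$ to a single vertex, to get a multigraph $G'$. Then $i(U)+c_W(U)+1$ is the number of classes of the equivalence relation on $E(G')$ generated by having a common end outside $U$. This number is $|E(G')|-\dim\sum_{v\notin U}L_v$, where $L_v$ is spanned by the differences of the indicator vectors of the edges at $v$. It is therefore a supermodular function of $U$. For each pair of vertices in $W$, we can maximize $i(U)+c_W(U)-2|U|$ over the subsets of $W$ that contain the pair, by submodular function minimization \cite{GLS}.
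\end{proof}

A dependent set need not be overbraced. The next two lemmas give enough of a converse.

\begin{lemma}\label{lem:oneload}
Let $Z$ be a maximal clique of $H$, and let $B$ be a component of $H-Z$. Consider weights on the edges of $H$ that meet $B$, in equilibrium on $B$. The loads that they exert span a space of dimension at most $1$.
\end{lemma}

\begin{proof}
Take the family consisting of $Z$ and the maximal cliques that meet $B$, and split it into blocks. We never split along $Z$, so $Z$ lies in just one block $\cY$. At a splitting along $X$, the weights on the side away from $Z$ exert an equilibrium load on $X$. We can replace them by weights inside $X$ with the same load. So we may assume that the weights are supported on $K_\cY$.

Resolving their load inside $Z$ completes them to a stress of $K_\cY$. The load depends linearly on this stress, and it is zero if the stress is internal. Now use Lemma \ref{lem:atmost}.
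\end{proof}

\begin{lemma}\label{lem:witness}
Let $W\ne V$ be a minimal dependent set and $A$ a component of $G-W$. Let $Z$ be the maximal clique of $H$ that contains $N(A)$, and put $U=Z\cap W$. Let $\cB$ be the set of components of $H-U$ that meet $W$. Then no member of $\cB$ meets $A$, and
\[
i(U)+|\cB|\ge2|U|-2 .
\]
In particular, $U\cup\bigcup\cB$ is overbraced.
\end{lemma}

\begin{proof}
Consider a component of $H-W$ that meets $A$ or $Z$. Its neighborhood is a clique by Proposition \ref{prop:attach}, and it contains $N(A)$. By thinness this neighborhood lies in $U$. So the component is also a component of $H-U$. It follows that the members of $\cB$ avoid $A\cup Z$, and that they are components of $H-Z$.

Let $C$ be the circuit in $G[W]$. By Proposition \ref{prop:attach}(a), $C$ resolves every equilibrium load on $U$. So the weights on $G[W]$ that are in equilibrium on $W\setminus U$ form a space of dimension $(2|U|-3)+1$. This space is a direct sum. One summand, of dimension $i(U)$, is supported inside $U$. There is one more summand for each $B\in\cB$, supported on the edges that meet $B$.

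No summand of the second kind contains the stress of $C$. If it did, then all edges of $C$ would meet $B$, and they would resolve $2|U|-3\ge3$ independent loads on $U$, contrary to Lemma \ref{lem:oneload}. So weights in such a summand are determined by their load, and the summand has dimension at most $1$. This proves the inequality. The last statement follows because each $B\in\cB$ is a union of components of $G-U$.
\end{proof}

\begin{lemma}\label{lem:find}
A minimal dependent set can be found in polynomial time.
\end{lemma}

\begin{proof}
If $V\setminus\{v\}$ is not overbraced for any vertex $v$, then by Lemma \ref{lem:witness} no proper subset is dependent, and we return $V$.

Otherwise, start from a vertex $v$ for which it is overbraced, and add neighbors one at a time. This gives a maximal connected set $A$ for which $V\setminus A$ is overbraced. We claim that \emph{every minimal dependent set $W\subseteq V\setminus A$ is overbraced}. Given the claim, Lemma \ref{lem:test} shows that a minimal overbraced subset of $V\setminus A$ is a minimal dependent set. We can find one by deleting vertices one at a time.

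To prove the claim, let $A_0$ be the component of $G-W$ that contains $A$. By Lemma \ref{lem:witness}, $V\setminus A_0$ is overbraced, so $A_0=A$. Let $Z$, $U$ and $\cB$ be as in that lemma. If all members of $\cB$ lie in $W$, we are done.

If not, some member contains a component of $H-W$ with a neighbor in $W\setminus U$. Let $A'$ be a component of $G-W$ inside it. The maximal clique $Z'$ that contains $N(A')$ also contains that neighbor, so $Z'\ne Z$. Apply Lemma \ref{lem:witness} to $A'$, to get $U'$ and $\cB'$.

At most one vertex of $N(A)$ is in $U'$. Choose $u\in N(A)\setminus U'$. The connected set $A\cup\{u\}$ lies in a single member $B_0$ of $\cB'$. Meanwhile, $A'$ is a component of $G-U'$ that meets no member of $\cB'$. We may therefore count $A'$ in place of $B_0$, and conclude that
\[
U'\cup A'\cup\bigcup\bigl(\cB'\setminus\{B_0\}\bigr)
\]
is overbraced. This set avoids $A\cup\{u\}$, which contradicts the maximality of $A$.
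\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Find a minimal dependent set by Lemma \ref{lem:find}, and recurse by Lemma \ref{lem:rec}. Every graph that occurs has at most $n$ vertices. Each call contributes exactly $1$ to the answer, so the number of calls is $\sco(G)\le m$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Global rigidity}

A graph with $n\ge4$ vertices is generically globally rigid in the plane if and only if a generic framework of it has a stress matrix of rank $n-3$ \cite{Connelly-global,GHT}. By \eqref{eq:dimY}, for $3$-connected $G$ this is the same as $f=0$. Such a graph must be \defn{redundantly rigid}: it stays generically rigid when any one edge is deleted \cite{Hendrickson}.

The converse is the theorem of Jackson and Jord\'an. We have not used it, and it follows quickly from Lemma \ref{lem:atmost}. The count at the end of the proof is the one used by Lov\'asz and Yemini \cite{LY}.

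\begin{corollary}[\cite{JJ}]\label{cor:JJ}
A $3$-connected redundantly rigid graph is generically globally rigid in the plane.
\end{corollary}

\begin{proof}
Suppose that $f>0$. Then $H$ is not complete, and its maximal cliques split into blocks. Let $\cY$ be one of them, with $n'$ vertices. The graph $K_\cY$ is an induced subgraph of $H$ that is not complete, so it has a non-trivial flex. By Lemma \ref{lem:atmost},
\[
\sum_{X\in\cY}(2|X|-3)=r(K_\cY)+1\le2n'-3 .
\]

If some member were a single edge $e$, then $K_\cY-e$ would have generic rank at most $2n'-4$. A non-trivial flex of it, at a generic configuration, extends to $H-e$. To see this, move each piece that was split off rigidly with the member along which it was split. This contradicts redundant rigidity, so every member has at least three vertices.

Let $k_X$ be the number of vertices of $X$ that lie in another member of $\cY$. By $3$-connectivity, $k_X\ge3$, so $2|X|-3\ge k_X+2(|X|-k_X)$. Summing over $X$ counts each vertex at least twice. So the sum above is at least $2n'$, a contradiction.
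\end{proof}

\subsection{Minkowski summands of polytopes}

We use four known facts about a $3$-polytope $P$ with graph $G$.

\begin{enumerate}
\item[(i)] The deformation cone of $P$ is linearly isomorphic to the cone of non-negative factors $\lambda_e$ for which the scaled edge vectors close up around every facet \cite{Shephard,PP}.
\item[(ii)] The convex realizations of the combinatorial type of $P$ form a real analytic manifold $\cR\subseteq\RR^{3n}$ of dimension $m+6$, which is connected up to reflection. This is due to Steinitz \cite{Steinitz}; see also \cite{RG}.
\item[(iii)] Suppose that $P$ has one lower facet $F$ and that all other facets are upper facets. Then its vertical projection has a stress that is positive on all edges not in $F$. The projection and this stress determine $P$ up to adding an affine function to the heights. This is Maxwell's correspondence \cite{CW}.
\item[(iv)] A stress on the vertices of a strictly convex $k$-gon that is positive on the sides and non-positive on the diagonals has a PSD stress matrix of rank $k-3$ \cite[Theorem 5]{Connelly-energy}.
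\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The cone in (i) contains the all-ones vector. So its dimension is the nullity of the closing equations, whose coefficients are polynomials on $\cR$. By (ii), the minimum is attained on a dense open set. We may therefore compute it on any non-empty open subset of $\cR$.

Let $\cR_0$ be the open set of realizations as in (iii) whose projection $\p'$ is in general position. It is non-empty: use the projective transformation that gives a Schlegel diagram, and then perturb the direction of projection.

For $P\in\cR_0$, the projection is injective on each facet, so we may write the closing equations in the plane. The facet boundaries generate the cycle space of $G$. By \eqref{eq:lambda}, the solutions are then the flexes of $(G,\p')$ modulo translations. Suppose that $(G,\p')$ has $s'$ independent stresses. By \eqref{eq:maxwell} and Euler's formula, the deformation cone has dimension
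\[
2n-2-m+s'=n-\varphi+s' .
\]

Next we show that the stress matrix $\Omega'$ from (iii) has rank $n-3$. Let $F$ have $k$ vertices, and let $T$ be the set of the other vertices. The matrix $\Omega'_{TT}$ is positive definite, and the Schur complement is a stress matrix on the vertices of $F$. If $k=3$, it is zero. Otherwise we use that the boundary of $F$ is an induced cycle, that $G[T]$ is connected, and that each vertex of $F$ has a neighbor in $T$. These imply that the Schur complement has a positive weight on every diagonal of $F$. By equilibrium and convexity, it has a negative weight on every side. Applying (iv) to its negative shows that it has rank $k-3$. In both cases $\Omega'$ has rank $n-3$.

So $P\mapsto(\p',\Omega')$ maps $\cR_0$ into $\cP(G)$, and $s'\ge s$. The fibers have dimension at most $3$, so the image has dimension at least $m+3$. By Theorem \ref{thm:cgt} the image is Zariski dense in $\cP(G)$, and hence $s'=s$ for some $P\in\cR_0$. The minimum dimension is therefore $n-\varphi+s$, which equals $f+1$.

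Finally, this is $1$ exactly when $f=0$. By Corollary \ref{cor:JJ} and the discussion before it, that happens exactly when $G$ is redundantly rigid.
\end{proof}

Together with Theorems \ref{thm:main} and \ref{thm:alg}, this expresses the generic dimension of the deformation cone in terms of the graph, and computes it in polynomial time.

\section{Higher dimensions}\label{sec:higher}

Now let $d$ be arbitrary and let $G$ be $(d+1)$-connected. The lower bound of Section \ref{sec:blocks} has an analogue. Suppose that $G$ is a spanning subgraph of a graph built from $(d+1)$-connected graphs $K_1,\dots,K_t$ by successive gluing along cliques with at least $d+1$ vertices. Let $f_j$ be the number of independent non-trivial flexes of a generic framework of $K_j$. Let $b$ be the number of the $K_j$ that are not generically globally rigid.

\begin{proposition}
Every Gstressable framework of $G$ has at least $b+\sum_jf_j$ independent non-trivial flexes.
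\end{proposition}

\begin{proof}
Frameworks with a PSD stress matrix of rank $n-d-1$ are Zariski dense among the Gstressable ones \cite{CGT}, so it is enough to consider these. As in Lemma \ref{lem:schur}, such a framework restricts to a Gstressable framework of each $K_j$. The restriction has at least $f_j$ non-trivial flexes. By the strict inequality of \cite{CGT} quoted in the introduction, it has at least $f_j+1$ if $K_j$ is not generically globally rigid. Numbers of non-trivial flexes add under gluing, as in \eqref{eq:glue}.
\end{proof}

In the plane, the blocks of the closure attain this bound. Is it attained, for a suitable choice of the $K_j$, in every dimension? A positive answer would reduce the stressed corank to questions about generic frameworks. Lemma \ref{lem:count1} and the rubber band argument in Proposition \ref{prop:attach} do not depend on the dimension. Our proofs of Lemmas \ref{lem:count2} and \ref{lem:minimal} do, and we do not know what should replace them.

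\end{document}
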